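\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Limit shapes of random partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

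\begin{document}

\begin{abstract}
Order $n$ independent random points of $\R^d$ coordinatewise.
How many of them can be covered by a given number of chains, or of antichains?
The answers are recorded in a Young diagram, the Greene--Kleitman diagram of the order.
We prove that the rescaled diagram converges almost surely to a deterministic shape, in every dimension and for every density, and we describe the shape by a variational formula.
This extends the planar theorems of Logan--Shepp, Vershik--Kerov, and Sj\"ostrand.
The formula also applies to several orders at once.
As a consequence, the least number of monotone subsequences that partition a uniformly random permutation of length $n$ is asymptotic to $\zeta\sqrt n$, for a constant $3/4<\zeta\le4/\pi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be a finite partially ordered set.
Write $\mathsf A_\ell$ for the largest size of a union of $\ell$ antichains in $P$, and $\mathsf C_k$ for the largest size of a union of $k$ chains.
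Greene and Kleitman \cite{greene_kleitman76} proved that
\begin{equation}\label{eq_GK}
\mathsf A_\ell=\min_{\mathcal C}\sum_{C\in\mathcal C}\min\{\#C,\ell\},
\end{equation}
where $\mathcal C$ ranges over partitions of $P$ into chains.
Moreover \cite{greene_kleitman76,greene76}, the differences $\lambda_\ell\coloneqq\mathsf A_\ell-\mathsf A_{\ell-1}$ satisfy
\begin{equation}\label{eq_greene}
\lambda_1\ge\lambda_2\ge\cdots
\qquad\text{and}\qquad
\mathsf C_k=\sum_{\ell\ge1}\min\{\lambda_\ell,k\}.
\end{equation}
The Young diagram with columns $\lambda_1,\lambda_2,\ldots$ is the \textit{Greene--Kleitman diagram} of $P$; see \cite{britz_fomin01} for a survey.

This paper concerns the order induced on $n$ independent random points of $\R^d$.
For uniform points in a square, the diagram is the Robinson--Schensted shape of a random permutation \cite{greene74}.
Its limit was found by Logan and Shepp \cite{logan_shepp77} and by Vershik and Kerov \cite{vershik_kerov77}, starting from the hook length formula.
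For uniform points in a cube of dimension $d\ge3$, one obtains the random orders studied by Winkler \cite{winkler85}.
Here no formula for the law of the diagram is available, and to our knowledge the existence of a limit shape has remained open.
We prove that it exists (Theorem~\ref{thm_shape}), as a consequence of a variational formula for unions of antichains (Theorem~\ref{thm_var}).

The same formula answers a planar question that is not determined by the diagram.
Suppose a permutation is to be partitioned into as few monotone subsequences as possible, with increasing and decreasing ones both allowed.
The minimum is called the \textit{cochromatic number}.
We show that it obeys a law of large numbers for random permutations (Theorem~\ref{thm_cochromatic}).

\subsection{Definitions and assumptions}\label{subsec_defs}

Fix $d\ge2$ and a probability density $f$ on $\R^d$.
We do not require $f$ to be continuous, bounded, or compactly supported.
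For each $n$, let $\cS_n$ be a set of $n$ independent samples from $f$.
Almost sure statements hold under any coupling of these sets.

Fix closed convex cones $K_1,\ldots,K_m\subset\R^d$, each having nonempty interior and containing no line.
They define partial orders:
\[
x\prec_j y\quad\iff\quad y-x\in K_j\setminus\{0\}.
\]
The \textit{coordinatewise order} is the case $m=1$, $K_1=[0,\infty)^d$.
Taking $K_1$ to be a light cone gives the causal order of Minkowski space.

Let $s\in(0,\infty)^m$.
An \textit{$s$-family} in $\cS_n$ is a tuple $T=(T_1,\ldots,T_m)$ in which $T_j\subseteq\cS_n$ is a union of at most $s_jn^{1/d}$ antichains of $\prec_j$.
Its \textit{size} is $\#(T_1\cup\cdots\cup T_m)$, and we set
\[
\sA_n(s)\coloneqq\text{the largest size of an $s$-family in $\cS_n$.}
\]

Call a function $u=(u_1,\ldots,u_m)\colon\R^d\to\R^m$ \textit{monotone} if $x\prec_jy$ implies $u_j(x)\le u_j(y)$.
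Let $\cU_s$ be the set of monotone functions such that $0\le u_j\le s_j$ for all $j$.
Each $s$-family $T$ has a \textit{profile} $u^T\in\cU_s$, defined by
\begin{equation}\label{eq_profile}
u^T_j(x)\coloneqq n^{-1/d}\max\{\#C:\ C\subseteq T_j\cap(x-K_j)\text{ is a chain of }\prec_j\}.
\end{equation}
To measure how many points a given profile can capture, we use the following notion.

\begin{definition}[Labelings]\label{def_labeling}
A \textit{labeling} of a finite set $S\subset\R^d$ consists of subsets $S_1,\ldots,S_m\subseteq S$ and functions $h_j\colon S_j\to\R$ such that
\[
h_j(y)\ge h_j(x)+1\qquad\text{whenever $x,y\in S_j$ and $x\prec_jy$.}
\]
Its size is $\#(S_1\cup\cdots\cup S_m)$.
For $g\colon\R^d\to\R^m$ and $b>0$, let $M(S;g,b)$ be the largest size of a labeling of $S$ such that $|h_j-g_j|\le b$ on $S_j$ for every $j$.
\end{definition}

Let $\Pi$ be a Poisson process of unit intensity on $\R^d$.
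For a linear map $\xi\colon\R^d\to\R^m$, define
\begin{equation}\label{eq_Psi}
\psi_L(\xi,\eps)\coloneqq L^{-d}\,\E M\big(\Pi\cap[0,L)^d;\xi,\eps L\big),
\qquad
\Psi(\xi)\coloneqq\inf_{\eps>0}\limsup_{L\to\infty}\psi_L(\xi,\eps).
\end{equation}
The function $\Psi$ takes values in $[0,1]$ and depends only on the cones.
Monotone functions are differentiable almost everywhere (Lemma~\ref{lem_diff}), and $\Psi$ is Borel measurable (Lemma~\ref{lem_Psi}).
So for monotone $u$ we may define
\begin{equation}\label{eq_J}
J(u)\coloneqq\int_{\{f>0\}}f(x)\,\Psi\big(f(x)^{-1/d}Du(x)\big)\dd x,
\qquad
V(s)\coloneqq\sup_{u\in\cU_s}J(u).
\end{equation}

\subsection{Main results}

The first theorem determines the size and the location of the largest families.

\begin{theorem}[Variational formula]\label{thm_var}
For every $s\in(0,\infty)^m$, the set $\cU_s^\star\coloneqq\{u\in\cU_s:J(u)=V(s)\}$ is nonempty, and
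\begin{equation}\label{eq_var}
\lim_{n\to\infty}\frac{\sA_n(s)}{n}=V(s)\quad\text{almost surely.}
\end{equation}
Furthermore, with probability one, every sequence of $s$-families $T^n$ in $\cS_n$ of size $\sA_n(s)-o(n)$ satisfies
\begin{equation}\label{eq_conc}
\lim_{n\to\infty}\ \inf_{u\in\cU_s^\star}\int|u^{T^n}-u|\,f\dd x=0.
\end{equation}
\end{theorem}

When $m=1$, let $\lambda_1\ge\lambda_2\ge\cdots$ be the columns of the Greene--Kleitman diagram of $(\cS_n,\prec_1)$.
After rescaling to unit area, the diagram is the region below the graph of
\[
\phi_n(s)\coloneqq n^{-(d-1)/d}\,\lambda_{\lceil sn^{1/d}\rceil},\qquad s>0.
\]

\begin{theorem}[Limit shape in every dimension]\label{thm_shape}
Assume $m=1$.
Then $V$ is concave and nondecreasing, with $V(0+)=0$ and $V(\infty)=1$.
With probability one, $\phi_n(s)\to V'(s)$ at every differentiability point $s$ of $V$, and
\begin{equation}\label{eq_L1}
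\lim_{n\to\infty}\int_0^\infty|\phi_n(s)-V'(s)|\dd s=0.
\end{equation}
On the same event, the largest unions of chains in $\cS_n$ satisfy
\begin{equation}\label{eq_chains}
\lim_{n\to\infty}\frac1n\,\mathsf C_{\lfloor tn^{(d-1)/d}\rfloor}=\int_0^\infty\min\{V'(s),t\}\dd s\qquad\text{for every $t>0$.}
\end{equation}
\end{theorem}

For the coordinatewise order, $\Psi$ reduces to a function of one variable.
Recall the theorem of Bollob\'as and Winkler \cite{bollobas_winkler88}: the length of the longest chain among $n$ uniform points of $[0,1]^d$, divided by $n^{1/d}$, converges in probability to a constant $c_d\in(0,\infty)$.

\begin{theorem}[The coordinatewise order]\label{thm_orthant}
There is a continuous, concave, nondecreasing function $\Phi_d\colon[0,\infty)\to[0,1]$ with $\Phi_d(0)=0$ such that, for the coordinatewise order and every density $f$,
\begin{equation}\label{eq_orthant}
J(u)=\int_{\{f>0\}}f\cdot\Phi_d\bigg(d\Big(\frac{\partial_1u\cdots\partial_du}{f}\Big)^{1/d}\bigg)\dd x.
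\end{equation}
We have $\Phi_d(r)=1$ if and only if $r\ge c_d$.
If $f$ is uniform on $[0,1]^d$, then $V(s)=1$ if and only if $s\ge c_d$.
\end{theorem}

Thus the limit shape for the cube ends exactly at $c_d$.
The longest chain is not an outlier of the diagram, in agreement with the planar case.

For a finite set $S\subset\R^2$, let $z(S)$ be the least number of increasing or decreasing subsets that partition $S$.
If $f$ is uniform on $[0,1]^2$, then $z(\cS_n)$ is the cochromatic number of a uniformly random permutation.

\begin{theorem}[Partitions into monotone subsequences]\label{thm_cochromatic}
Let $d=m=2$, $K_1=[0,\infty)^2$, and $K_2=[0,\infty)\times(-\infty,0]$.
For every density $f$,
\[
\lim_{n\to\infty}\frac{z(\cS_n)}{\sqrt n}=\zeta_f\coloneqq\inf\{s_1+s_2:\ V(s_1,s_2)=1\}\in(0,\infty)\quad\text{almost surely.}
\]
For the uniform density on $[0,1]^2$, the constant $\zeta=\zeta_f$ satisfies $3/4<\zeta\le4/\pi$.
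\end{theorem}

\subsection{Related literature}

The classical limit shape will be used only for the numerical bounds on $\zeta$.
In our notation it reads as follows.

\begin{theorem}[Uniform planar case, \cite{logan_shepp77,vershik_kerov77}]\label{thm_LSVK}
For the coordinatewise order and the uniform density on $[0,1]^2$, the rescaled diagram converges in probability to the region bounded by the axes and the curve
\begin{equation}\label{eq_LSVK}
s=\tfrac2\pi(\sin\theta-\theta\cos\theta),\qquad t=s+2\cos\theta,\qquad 0\le\theta\le\pi.
\end{equation}
\end{theorem}

The closest earlier work is that of Sj\"ostrand \cite{sjostrand23}, who proved a limit shape theorem for nonuniform densities in the plane.
He encodes a union of decreasing subsequences by a function that increases in both variables, and obtains \eqref{eq_orthant} for $d=2$, in a different normalization.
That encoding, and the form of the functional, are due to him.
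What is new here is the case $d\ge3$, the case of general cones, and the case $m\ge2$ needed for Theorem~\ref{thm_cochromatic}.

Work in higher dimensions has centered on a single chain or antichain.
The theorem of \cite{bollobas_winkler88} was extended to other orders, including the causal order, by Bollob\'as and Brightwell \cite{bollobas_brightwell91}.
Deuschel and Zeitouni \cite{deuschel_zeitouni95} found a variational formula for the longest chain under a planar density, and Calder, Esedo\=glu, and Hero \cite{calder14} treated all dimensions.
Bounds on the largest antichain appear in \cite{winkler85,brightwell92}.
Recently, Elvey Price and Park \cite{elveyprice_park26} obtained a limit shape for a different model, that of uniform random antichains in $[0,1]^d$.

The cochromatic number of a permutation is NP-hard to compute \cite{wagner84}, and its worst-case value is asymptotic to $\sqrt{2n}$ \cite{brandstadt_kratsch86}.
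It can be bounded from above using optimal families of chains and antichains \cite{frank80,fomin02}, and our inequality $\zeta\le4/\pi$ is an instance of that bound.
We know of no earlier proof that $z(\cS_n)/\sqrt n$ converges.

Our arguments borrow several standard devices.
The reduction to small cubes on which the density and the slope are nearly constant follows \cite{deuschel_zeitouni95,cohn01,sjostrand23}.
The upper bound is a version of the blow-up method of Fonseca and M\"uller \cite{fonseca_muller92}.
As Bates and Sen \cite{bates_sen26} do for convex chains, we prove the lower bound inside a neighborhood of a prescribed profile, and we use compactness to avoid any hypothesis on the number of maximizers.

\subsection{Idea of the proof}

Suppose a family has profile close to $u$.
Near a point $x$, the sample resembles a Poisson process of intensity $nf(x)$.
Dilating space by $(nf(x))^{1/d}$ makes the intensity equal to $1$, and turns $n^{1/d}u$ into a nearly affine function of slope $f(x)^{-1/d}Du(x)$.
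So the family should capture at most a fraction $\Psi(f(x)^{-1/d}Du(x))$ of the points near $x$.
Integrating gives $J(u)$.

To attain this value, one must join optimal families from different cubes.
Antichains are hypersurfaces, and we do not try to match them along the faces of the cubes.
Instead we allow labels to be real numbers, leave thin corridors between the cubes, and add a small increasing linear function to all labels (Lemma~\ref{lem_gluing}).
The gain of this function across a corridor exceeds the mismatch between the two sides.
Antichains are recovered only at the end, by rounding the labels.
This procedure works in every dimension, and it treats each of the $m$ orders separately.

\subsection{Open problems}
Our results leave the following questions unanswered.
\begin{enumerate}[label=\textup{\arabic*.}]
\item What is the value of $\zeta$? Is it strictly smaller than $4/\pi$?
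\item For $d\ge3$, is $\Phi_d$ strictly concave on $[0,c_d]$? Is the maximizer for the cube unique when $s<c_d$?
\item For the cube in dimension $d\ge3$, at what rate does $V'(s)$ vanish as $s\nearrow c_d$?
\end{enumerate}

\subsection{Notation}

We write $|\cdot|$ for the supremum norm on $\R^d$ or $\R^m$, and $\|\cdot\|$ for the associated operator norm.
Cubes are axis-parallel and half-open, and $\one=(1,\ldots,1)$.
Since no $K_j$ contains a line, there is a linear map $w\colon\R^d\to\R^m$ with
\begin{equation}\label{eq_w}
w_j(y)\ge|y|\qquad\text{for all $y\in K_j$ and all $j$.}
\end{equation}
Since each $K_j$ has nonempty interior, there are nonzero vectors $e_j\in\Z^d$ with
\begin{equation}\label{eq_e}
e_j+[-1,1]^d\subset K_j.
\end{equation}
We fix $w$ and $e_1,\ldots,e_m$ throughout.
Finally, for $Q\subseteq\R^d$ we write
\[
N_n(Q;u,b)\coloneqq\frac1n\,M\big(\cS_n\cap Q;\,n^{1/d}u,\,n^{1/d}b\big),
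\qquad N_n(u,b)\coloneqq N_n(\R^d;u,b).
\]

\subsection{Organization of the paper}

Section~\ref{sec_analysis} contains the deterministic facts about monotone functions.
Section~\ref{sec_inputs} studies labelings and the function $\Psi$.
Lower and upper bounds on $N_n(u,b)$ are proved in Sections~\ref{sec_lower} and~\ref{sec_upper}.
The four theorems are deduced from them in Section~\ref{sec_proofs}.

\section{Analysis of monotone functions}\label{sec_analysis}

\subsection{Differentiability and compactness}

\begin{lemma}[Differentiability]\label{lem_diff}
A monotone function $u$ is differentiable almost everywhere.
Wherever it exists, $Du(x)$ is a monotone linear map.
\end{lemma}

\begin{proof}
A real function on $\R^d$ that is nondecreasing in each coordinate is Fr\'echet differentiable almost everywhere \cite{chabrillac_crouzeix87}.
Apply this to $u_j$, in a basis of $\R^d$ chosen from $K_j$.
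The second assertion follows by differentiating $u_j$ along directions in $K_j$.
\end{proof}

\begin{lemma}[Compactness]\label{lem_compact}
Every sequence $(u^k)$ in $\cU_s$ has a subsequence that converges almost everywhere to an element of $\cU_s$.
\end{lemma}

\begin{proof}
Pass to a subsequence that converges on $\Q^d$, say to $v$, and set
\[
u_j(x)\coloneqq\sup\{v_j(q):\ q\in\Q^d\cap(x-K_j)\}.
\]
Then $u\in\cU_s$, and $u=v$ on $\Q^d$.
Every $x$ has rational points $q\prec_jx\prec_jq'$ arbitrarily close to it, and $u_j^k(q)\le u_j^k(x)\le u_j^k(q')$.
Hence $u^k\to u$ at every continuity point of $u$.
By Lemma~\ref{lem_diff}, almost every point is one.
\end{proof}

Near a point of differentiability, monotonicity gives uniform control of a convergent sequence.

\begin{lemma}[Uniform linearization]\label{lem_linear}
Suppose $u^k$ are monotone, $u^k\to u$ almost everywhere, and $u$ is differentiable at $x$.
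Let $a(y)\coloneqq u(x)+Du(x)(y-x)$.
For every $\eps>0$ and all sufficiently small $r>0$,
\[
\limsup_{k\to\infty}\ \sup_{|y-x|\le r}|u^k(y)-a(y)|\le\eps r.
\]
\end{lemma}

\begin{proof}
Let $E\coloneqq1+\max_j|e_j|$, and choose $\eta\in(0,1)$ with $\eta(1+E\|Du(x)\|)\le\eps$.
Take $r$ so small that $|u-a|\le\eta r$ on $B\coloneqq\{y:|y-x|\le(1+E)r\}$.
Choose a finite set $G\subset B$ on which $u^k\to u$, such that every point of $B$ is within distance $\eta r$ of $G$.

Given $j$ and $y$ with $|y-x|\le r$, pick $q^\pm\in G$ within distance $\eta r$ of $y\pm\eta re_j$.
By \eqref{eq_e}, both $q^+-y$ and $y-q^-$ belong to $K_j$.
Thus $u_j^k(q^-)\le u_j^k(y)\le u_j^k(q^+)$.
Since $|q^\pm-y|\le E\eta r$, we obtain
\[
|u_j^k(y)-a_j(y)|\le\max_{q\in G}|u^k(q)-u(q)|+\eta r+\|Du(x)\|E\eta r.
\]
The first term on the right tends to $0$ and does not depend on $y$.
\end{proof}

\subsection{Regular points and dyadic cubes}

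Given a monotone $u$, let $F$ denote the integrand in \eqref{eq_J}, set equal to $0$ where it is undefined.
Then $0\le F\le f$ and $J(u)=\int F$.
We call $x$ \textit{regular} for $u$ if $f(x)>0$, $u$ is differentiable at $x$, and $x$ is a Lebesgue point of both $f$ and $F$.
By Lemma~\ref{lem_diff}, the regular points carry the full mass of $f$.

\begin{lemma}[Selection of cubes]\label{lem_cubes}
Let $\mathcal D$ be a collection of dyadic cubes of side at most $1$ that covers a measurable set $G$.
For every $\eta>0$, there are finitely many disjoint cubes $Q_1,\ldots,Q_p\in\mathcal D$ with $\sum_i\int_{Q_i}f\ge\int_Gf-\eta$.
\end{lemma}

\begin{proof}
The maximal cubes of $\mathcal D$ are disjoint and countable in number, and they cover $G$.
Take sufficiently many of them.
\end{proof}

\section{Inputs for both bounds}\label{sec_inputs}

\subsection{Labelings}

The following properties come directly from Definition~\ref{def_labeling}, by restricting a labeling to a subset or by adding a function to its labels:
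\begin{align}
M(S;g,b)&\le M(S';g,b)\le M(S;g,b)+\#(S'\setminus S)&&\text{if $S\subseteq S'$},\label{eq_M1}\\
M(S\cup S';g,b)&\le M(S;g,b)+M(S';g,b),\label{eq_M2}\\
M(S;g,b)&\le M(S;g',b+b')&&\text{if $|g-g'-c|\le b'$ on $S$ for some $c\in\R^m$},\label{eq_M3}\\
M(S;g,b)&\le M(S;g+g',b)&&\text{if $g'$ is monotone}.\label{eq_M4}
\end{align}
Note also that
\begin{equation}\label{eq_round}
\text{in any labeling, each level set of $\lfloor h_j\rfloor$ is an antichain of $\prec_j$.}
\end{equation}
For given subsets $S_j$, labels within $b$ of $g$ exist if and only if $g_j(x_k)-g_j(x_0)\ge k-2b$ for every $j$ and every chain $x_0\prec_j\cdots\prec_jx_k$ in $S_j$.
(For sufficiency, let $h_j(y)$ be the maximum of $g_j(x_0)-b+k$ over chains ending at $y$.)
In particular, $M(S;g,b)$ is a measurable function of the points of $S$ whenever $g$ is measurable.

\begin{lemma}[Gluing]\label{lem_gluing}
Let $g$ be monotone and $\delta>0$.
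Suppose the finite sets $S^1,\ldots,S^p$ and the numbers $b_1,\ldots,b_p>0$ satisfy
\begin{equation}\label{eq_separation}
\delta|x-y|\ge b_i+b_{i'}+1\qquad\text{for all $x\in S^i$, $y\in S^{i'}$, $i\ne i'$.}
\end{equation}
Then
\[
M\Big(\bigcup_{i=1}^pS^i;\ g+\delta w,\ \max_ib_i\Big)\ge\sum_{i=1}^pM(S^i;g,b_i).
\]
\end{lemma}

\begin{proof}
The sets $S^i$ are disjoint by \eqref{eq_separation}.
Choose an optimal labeling of each, and let $h_j$ be the union of their $j$-th label functions.
It suffices to check that $\tilde h_j\coloneqq h_j+\delta w_j$ defines a labeling.
Let $x\prec_jy$ lie in the domain of $h_j$.
If $x$ and $y$ belong to the same $S^i$, then $\tilde h_j(y)-\tilde h_j(x)\ge h_j(y)-h_j(x)\ge1$.
If $x\in S^i$ and $y\in S^{i'}$ with $i\ne i'$, then \eqref{eq_w} and \eqref{eq_separation} give
\[
\tilde h_j(y)-\tilde h_j(x)\ge g_j(y)-g_j(x)-b_i-b_{i'}+\delta|y-x|\ge1.\qedhere
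\]
\end{proof}

\subsection{The homogeneous problem}

By \eqref{eq_M3}, we have
\begin{equation}\label{eq_psi_cont}
\psi_L(\xi',\eps)\le\psi_L(\xi,2\eps)\qquad\text{whenever $\|\xi'-\xi\|\le\eps$.}
\end{equation}

\begin{lemma}[Basic properties of $\Psi$]\label{lem_Psi}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Psi_usc} $\Psi$ is upper semicontinuous.
\item\label{Psi_mono} $\Psi(\xi)\le\Psi(\xi+\xi')$ for every monotone linear map $\xi'$.
\item\label{Psi_zero} $\Psi(0)=0$.
\item\label{Psi_one} $\Psi(tw)\to1$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq_psi_cont}, $\limsup_{\xi'\to\xi}\Psi(\xi')\le\limsup_L\psi_L(\xi,2\eps)$ for every $\eps>0$.
This proves \ref{Psi_usc}.
Part~\ref{Psi_mono} follows from \eqref{eq_M4}.

For \ref{Psi_zero}, consider the unit cells $y+[0,1)^d$, $y\in\Z^d$, that meet $[0,L)^d$, where $L\ge1$.
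By \eqref{eq_e}, an antichain of $\prec_j$ meets at most one cell indexed by any given progression $y+\Z e_j$.
So it meets at most $CL^{d-1}$ cells, where $C$ depends only on $d$ and the vectors $e_j$.
By \eqref{eq_round}, a labeling with values in $[-\eps L,\eps L]$ occupies at most $m(2\eps L+2)CL^{d-1}$ cells.
The number of points of $\Pi$ in a cell has second moment $2$.
The Cauchy--Schwarz inequality therefore gives
\[
L^d\psi_L(0,\eps)\le\big(m(2\eps L+2)CL^{d-1}\big)^{1/2}\big(2\lceil L\rceil^d\big)^{1/2}.
\]
Let $L\to\infty$ and then $\eps\searrow0$.

For \ref{Psi_one}, keep the points of $\Pi$ that have no other point of $\Pi$ within distance $1/t$.
They have intensity $\exp(-(2/t)^d)$, and by \eqref{eq_w} the function $tw$ is a labeling on them.
\end{proof}

The definition of $\Psi$ involves only a limit superior.
Gluing provides the matching limit inferior.

\begin{proposition}[Attainment at all large scales]\label{prop_cell}
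For every monotone linear map $\xi$ and every $\eps>0$,
\[
\liminf_{L\to\infty}\psi_L(\xi,\eps)\ge\Psi(\xi).
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$, and set $\delta\coloneqq\eps/(2\|w\|)$ and $\eps'\coloneqq\delta\eta/3$.
By \eqref{eq_Psi}, there is $R\ge1/\eps'$ such that $\psi_R(\xi,\eps')\ge\Psi(\xi)-\eta$.
Inside $[0,L)^d$, place $p\coloneqq\lfloor L/((1+\eta)R)\rfloor^d$ cubes $Q_1,\ldots,Q_p$ of side $R$, at mutual distances at least $\eta R$.
Since $\delta\eta R=3\eps'R\ge2\eps'R+1$, Lemma~\ref{lem_gluing} and \eqref{eq_M1} give
\[
M\big(\Pi\cap[0,L)^d;\xi+\delta w,\eps'R\big)\ge\sum_{i=1}^pM(\Pi\cap Q_i;\xi,\eps'R).
\]
Translating a cube changes $\xi$ only by a constant, so each summand has mean $R^d\psi_R(\xi,\eps')$.
On $[0,L)^d$ we have $|\delta w|\le\eps L/2$.
Once $\eps'R\le\eps L/2$, \eqref{eq_M3} therefore bounds the left-hand side by $M(\Pi\cap[0,L)^d;\xi,\eps L)$.
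Taking expectations yields
\[
\liminf_{L\to\infty}\psi_L(\xi,\eps)\ge(1+\eta)^{-d}\big(\Psi(\xi)-\eta\big),
\]
and $\eta$ is arbitrary.
\end{proof}

\subsection{Comparison with the sample}

\begin{lemma}[Freezing the density]\label{lem_compare}
Let $Q$ be a cube of side $r$, let $\xi$ be linear, and let $\rho,\eps>0$.
Set $L_n\coloneqq(n\rho)^{1/d}r$.
Almost surely,
\[
\limsup_{n\to\infty}\Big|N_n\big(Q;\rho^{1/d}\xi,\eps\rho^{1/d}r\big)-\rho r^d\,\psi_{L_n}(\xi,\eps)\Big|\le\int_Q|f-\rho|.
\]
\end{lemma}

\begin{proof}
Write $Y_n\coloneqq N_n(Q;\rho^{1/d}\xi,\eps\rho^{1/d}r)$.
By \eqref{eq_M1}, moving one sample point changes $Y_n$ by at most $1/n$.
The bounded differences inequality \cite{mcdiarmid89} gives $\P(|Y_n-\E Y_n|>t)\le2\exp(-2nt^2)$.
Hence $Y_n-\E Y_n\to0$ almost surely, by the Borel--Cantelli lemma.

Replacing $n$ by a Poisson variable of mean $n$ couples $\cS_n$ with a Poisson process of intensity $nf$, so that their symmetric difference has expected size at most $\sqrt n$.
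On $Q$, Poisson processes of intensities $nf$ and $n\rho$ can be coupled so that their symmetric difference has expected size $n\int_Q|f-\rho|$.
By \eqref{eq_M1}, these two replacements change $\E Y_n$ by at most $n^{-1/2}+\int_Q|f-\rho|$.
Finally, dilate space by $(n\rho)^{1/d}$, which preserves every order.
The intensity becomes $1$, the cube has side $L_n$, the map $(n\rho)^{1/d}\xi$ becomes $\xi$, and the tolerance equals $\eps L_n$.
So the expectation after the replacements is $n^{-1}L_n^d\psi_{L_n}(\xi,\eps)=\rho r^d\psi_{L_n}(\xi,\eps)$.
\end{proof}

\section{Lower bound}\label{sec_lower}

In this section we construct large labelings near a prescribed monotone function.

\begin{proposition}[Lower bound]\label{prop_lower}
For every monotone $u$ and every $b>0$,
\[
\liminf_{n\to\infty}N_n(u,b)\ge J(u)\quad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$.
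Choose an integer $R$ such that $B\coloneqq[-R,R)^d$ satisfies $\int_Bf\ge1-\eta$.
Then choose $\delta\in(0,b]$ with $\delta\|w\|R\le b/2$.
For a dyadic cube $Q$ of side $r\le1$, let $Q'$ be the concentric cube of side $(1-\eta)r$, and set
\[
b_Q\coloneqq\delta\eta r/4\le b/2.
\]

\begin{claim}[Contribution of one cube]\label{claim_lower}
If $x$ is regular for $u$, then every sufficiently small dyadic cube $Q\ni x$ satisfies
\begin{equation}\label{eq_lower_cube}
\liminf_{n\to\infty}N_n(Q';u,b_Q)\ge(1-\eta)^d\int_QF-\eta\int_Qf\quad\text{almost surely.}
\end{equation}
\end{claim}

\begin{proof}
Set $\rho\coloneqq f(x)$ and $\xi\coloneqq\rho^{-1/d}Du(x)$.
If the side $r$ of $Q$ is small, then $|u(y)-u(x)-Du(x)(y-x)|\le b_Q/2$ for $y\in Q$.
So \eqref{eq_M3} gives
\[
N_n(Q';u,b_Q)\ge N_n\big(Q';\rho^{1/d}\xi,b_Q/2\big).
\]
The map $\xi$ is monotone.
By Lemma~\ref{lem_compare} and Proposition~\ref{prop_cell}, the limit inferior of the right-hand side is almost surely at least
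\[
(1-\eta)^dr^dF(x)-\int_Q|f-\rho|.
\]
As $r\to0$, this quantity divided by $r^d$ tends to $(1-\eta)^dF(x)$.
The right-hand side of \eqref{eq_lower_cube} divided by $r^d$ tends to the strictly smaller number $(1-\eta)^dF(x)-\eta\rho$.
\end{proof}

By Claim~\ref{claim_lower} and Lemma~\ref{lem_cubes}, there are disjoint deterministic dyadic cubes $Q_1,\ldots,Q_p\subseteq B$, of sides $r_1,\ldots,r_p\le1$, that satisfy \eqref{eq_lower_cube} and have $\sum_i\int_{Q_i}f\ge1-2\eta$.
If $x\in Q_i'$ and $y\in Q_{i'}'$ with $i\ne i'$, then $|x-y|\ge\eta(r_i+r_{i'})/2$.
Hence, for all large $n$ and all such pairs,
\[
n^{1/d}\delta|x-y|\ge2n^{1/d}(b_{Q_i}+b_{Q_{i'}})\ge n^{1/d}b_{Q_i}+n^{1/d}b_{Q_{i'}}+1.
\]
We may therefore apply Lemma~\ref{lem_gluing} to the sets $\cS_n\cap Q_i'$, with $n^{1/d}u$, $n^{1/d}\delta$, and $n^{1/d}b_{Q_i}$ in place of $g$, $\delta$, and $b_i$.
Together with \eqref{eq_M1}, \eqref{eq_M3}, and the bound $|\delta w|\le b/2$ on $B$, this gives
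\[
N_n(u,b)\ge N_n(B;u+\delta w,b/2)\ge\sum_{i=1}^pN_n(Q_i';u,b_{Q_i}).
\]
Because $F\le f$, we have $\sum_i\int_{Q_i}F\ge J(u)-2\eta$.
Summing \eqref{eq_lower_cube} now yields
\[
\liminf_{n\to\infty}N_n(u,b)\ge(1-\eta)^d\big(J(u)-2\eta\big)-\eta\quad\text{almost surely.}
\]
Let $\eta\searrow0$ along a sequence.
\end{proof}

\section{Upper bound}\label{sec_upper}

The profile of an optimal family depends on the sample.
We therefore need an upper bound that holds for all monotone functions on a single event.

\begin{proposition}[Upper bound]\label{prop_upper}
There is an event $\Omega_0$ of probability one on which the following holds.
If $n_k\to\infty$, $b_k\searrow0$, and $u^k,u$ are monotone functions with $u^k\to u$ almost everywhere, then
\[
\limsup_{k\to\infty}N_{n_k}(u^k,b_k)\le J(u).
\]
\end{proposition}

\begin{proof}
Let $\Omega_0$ be the event that, for every dyadic cube $Q$, we have $n^{-1}\#(\cS_n\cap Q)\to\int_Qf$, and the conclusion of Lemma~\ref{lem_compare} holds for all rational $\rho,\eps>0$ and all $\xi$ with rational entries.
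The first condition holds almost surely by Hoeffding's inequality and the Borel--Cantelli lemma.
Only countably many conditions are involved, so $\P(\Omega_0)=1$.
The rest of the argument is deterministic.
Fix an outcome in $\Omega_0$, sequences as in the statement, and $\eta\in(0,1)$.

\begin{claim}[Capacity of one cube]\label{claim_upper}
If $x$ is regular for $u$, then every sufficiently small dyadic cube $Q\ni x$ satisfies
\begin{equation}\label{eq_upper_cube}
\limsup_{k\to\infty}N_{n_k}(Q;u^k,b_k)\le\int_Q(F+\eta f).
\end{equation}
\end{claim}

\begin{proof}
Set $\rho_0\coloneqq f(x)$ and $\xi_0\coloneqq\rho_0^{-1/d}Du(x)$.
Since $\psi_L$ is nondecreasing in its second argument, \eqref{eq_Psi} provides a rational $\eps>0$ such that
\begin{equation}\label{eq_eps_choice}
\limsup_{L\to\infty}\psi_L(\xi_0,2\eps)\le\Psi(\xi_0)+\eta/8.
\end{equation}
Next choose rational $\rho$ and $\xi$ so close to $\rho_0$ and $\xi_0$ that
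\[
|\rho-\rho_0|\le\eta\rho_0/8,\qquad\|\xi-\xi_0\|\le\eps,\qquad\|\rho^{1/d}\xi-Du(x)\|\le\eps\rho^{1/d}/3.
\]
If $Q\ni x$ has sufficiently small side $r$, then Lemma~\ref{lem_linear} gives
\[
\limsup_{k\to\infty}\ \sup_{y\in Q}\big|u^k(y)-u(x)-\rho^{1/d}\xi(y-x)\big|\le\tfrac23\eps\rho^{1/d}r.
\]
Since $b_k\to0$, it follows from \eqref{eq_M3} that
\[
N_{n_k}(Q;u^k,b_k)\le N_{n_k}\big(Q;\rho^{1/d}\xi,\eps\rho^{1/d}r\big)\qquad\text{for all large $k$.}
\]
By the definition of $\Omega_0$, \eqref{eq_psi_cont}, and \eqref{eq_eps_choice}, the left-hand side of \eqref{eq_upper_cube} is then at most
\[
\rho r^d\big(\Psi(\xi_0)+\eta/8\big)+\int_Q|f-\rho|.
\]
As $r\to0$, this quantity divided by $r^d$ tends to
\[
\rho\big(\Psi(\xi_0)+\eta/8\big)+|\rho_0-\rho|\le F(x)+\eta\rho_0/2.
\]
The right-hand side of \eqref{eq_upper_cube} divided by $r^d$ tends to the strictly larger number $F(x)+\eta\rho_0$.
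\end{proof}

By Claim~\ref{claim_upper} and Lemma~\ref{lem_cubes}, there are disjoint dyadic cubes $Q_1,\ldots,Q_p$ that satisfy \eqref{eq_upper_cube} and have $\sum_i\int_{Q_i}f\ge1-\eta$.
On $\Omega_0$, the fraction of sample points outside these cubes converges to a limit of at most $\eta$.
So \eqref{eq_M1} and \eqref{eq_M2} give
\[
\limsup_{k\to\infty}N_{n_k}(u^k,b_k)\le\eta+\sum_{i=1}^p\int_{Q_i}(F+\eta f)\le J(u)+2\eta.
\]
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

The two bounds together have consequences for the functional itself.

\begin{corollary}[Characterization and semicontinuity of $J$]\label{cor_J}
Let $u$ be monotone.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{J_char} Almost surely, $J(u)=\lim_{b\searrow0}\limsup_{n\to\infty}N_n(u,b)$.
\item\label{J_usc} If $u^k$ are monotone and $u^k\to u$ almost everywhere, then $\limsup_kJ(u^k)\le J(u)$.
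\end{enumerate}
\end{corollary}

\begin{proof}
The limit in \ref{J_char} exists because $N_n(u,b)$ is nondecreasing in $b$.
It is at least $J(u)$ by Proposition~\ref{prop_lower}.
For the reverse inequality, choose $n_k\ge k$ with $N_{n_k}(u,1/k)\ge\limsup_nN_n(u,1/k)-1/k$, and apply Proposition~\ref{prop_upper} with $u^k=u$.

For \ref{J_usc}, fix an outcome in $\Omega_0$ for which the conclusion of Proposition~\ref{prop_lower} holds for each pair $(u^k,1/k)$.
Choose $n_k\ge k$ with $N_{n_k}(u^k,1/k)\ge J(u^k)-1/k$, and apply Proposition~\ref{prop_upper}.
\end{proof}

\section{Proofs of theorems}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_var}]
By Lemma~\ref{lem_compact} and Corollary~\ref{cor_J}\ref{J_usc}, there exists $u\in\cU_s^\star$.
Fix $b>0$, and take a labeling that attains $N_n(u,b)$.
We may assume its sets $S_1,\ldots,S_m$ are disjoint.
By \eqref{eq_round}, $S_j$ is partitioned into at most $(s_j+2b)n^{1/d}+2$ antichains of $\prec_j$.
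Keeping the $\lfloor s_jn^{1/d}\rfloor$ largest of these for each $j$ produces an $s$-family.
Hence
\[
\frac{\sA_n(s)}n\ge\Big(\min_j\frac{s_j}{s_j+2b}-o(1)\Big)N_n(u,b).
\]
Applying Proposition~\ref{prop_lower} and letting $b\searrow0$ along a sequence, we obtain $\liminf_n\sA_n(s)/n\ge V(s)$ almost surely.

Now work on $\Omega_0$, and let $T^n$ be any $s$-family in $\cS_n$, of size $n\alpha_n$.
If $x\prec_jy$ and $y\in T_j^n$, then $y$ extends every chain in $T_j^n\cap(x-K_j)$.
So by \eqref{eq_profile}, the restrictions of $n^{1/d}u_j^{T^n}$ to $T_j^n$ form a labeling, and
\begin{equation}\label{eq_profile_label}
\alpha_n\le N_n(u^{T^n},b)\qquad\text{for every $b>0$.}
\end{equation}
By Lemma~\ref{lem_compact}, every subsequence has a further subsequence along which $u^{T^n}$ converges almost everywhere to some $v\in\cU_s$.
Along the latter, Proposition~\ref{prop_upper} gives
\[
\limsup\alpha_n\le J(v)\le V(s).
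\]
Taking $T^n$ to be optimal proves \eqref{eq_var}.
If $\alpha_n\to V(s)$, the same inequalities show that every such limit $v$ belongs to $\cU_s^\star$.
Then \eqref{eq_conc} follows from bounded convergence.
\end{proof}

We record one more fact about $V$.
As $s\to0$, the elements of $\cU_s^\star$ converge uniformly to $0$.
So Corollary~\ref{cor_J}\ref{J_usc} and Lemma~\ref{lem_Psi}\ref{Psi_zero} imply
\begin{equation}\label{eq_V0}
\lim_{s\to0}V(s)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_shape}]
Let $V_n(s)\coloneqq\int_0^s\phi_n$.
By \eqref{eq_greene}, $V_n$ is concave and nondecreasing.
If $\ell=\lfloor sn^{1/d}\rfloor\ge1$, then $\mathsf A_\ell=\sA_n(s)$, and
\[
\mathsf A_\ell\le nV_n(s)\le\mathsf A_{\ell+1}\le(1+1/\ell)\mathsf A_\ell.
\]
Thus Theorem~\ref{thm_var} gives $V_n(s)\to V(s)$ almost surely, for each $s>0$.
It follows that $V$ is concave and nondecreasing on $(0,\infty)$, and so it is continuous there.
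Convergence at all rational $s$ then implies convergence at all $s>0$.
For concave functions, pointwise convergence implies convergence of the one-sided derivatives wherever the limit is differentiable.
Hence, almost surely, $\phi_n(s)\to V'(s)$ at every such point.

We have $V(0+)=0$ by \eqref{eq_V0}.
To compute $V(\infty)$, let $u^s\in\cU_s$ be the function $s/2+\sqrt s\,w$, truncated to $[0,s]$.
At each fixed $x$, we have $Du^s(x)=\sqrt s\,w$ for all large $s$.
By Lemma~\ref{lem_Psi}\ref{Psi_one} and dominated convergence, $J(u^s)\to1$.
Therefore $V(\infty)=1$, and $\int_0^\infty V'=1=\int_0^\infty\phi_n$.
Scheff\'e's lemma now gives \eqref{eq_L1}.
Finally, \eqref{eq_greene} says that
\[
\frac{\mathsf C_k}{n}=\int_0^\infty\min\big\{\phi_n(s),\,kn^{-(d-1)/d}\big\}\dd s,
\]
so \eqref{eq_chains} follows from \eqref{eq_L1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_orthant}]
We identify monotone linear maps with vectors $\xi\in[0,\infty)^d$, and define $\Phi_d(r)\coloneqq\Psi(r\one/d)$.
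Since $\Psi$ does not depend on $f$, we may take $f$ to be uniform on $[0,1]^d$ throughout the proof.

\medskip
\noindent\textbf{Step 1: concavity.}
Let $\xi\ne\xi'$ be monotone, let $\theta\in(0,1)$, and set $\bar\xi\coloneqq\theta\xi+(1-\theta)\xi'$.
Let $\sigma$ be a continuous $1$-periodic function with slope $1-\theta$ on $(0,\theta)$ and slope $-\theta$ on $(\theta,1)$.
Define
\[
u^k(x)\coloneqq\bar\xi\cdot x+k^{-1}\sigma\big(k(\xi-\xi')\cdot x\big).
\]
The gradient of $u^k$ alternates between $\xi$ and $\xi'$ on thin parallel slabs, in proportions $\theta$ and $1-\theta$.
So $u^k$ is monotone, and $J(u^k)\to\theta\Psi(\xi)+(1-\theta)\Psi(\xi')$.
Since $u^k\to\bar\xi$ uniformly, Corollary~\ref{cor_J}\ref{J_usc} bounds this limit by $\Psi(\bar\xi)$.
Hence $\Phi_d$ is concave.
By Lemma~\ref{lem_Psi}, it is also nondecreasing, vanishes at $0$, and is continuous there.
Thus it is continuous on $[0,\infty)$.

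\medskip
\noindent\textbf{Step 2: reduction to one variable.}
Let $\Lambda$ be a diagonal matrix with positive entries and determinant $1$.
It preserves the order, so $M(\Lambda S;\xi,b)=M(S;\Lambda\xi,b)$ for all $S$, $\xi$, and $b$.
The sets $\cS_n$ and $\Lambda\cS_n$ are both uniform samples from sets of volume $1$.
Applying Corollary~\ref{cor_J}\ref{J_char} to each gives $\Psi(\Lambda\xi)=\Psi(\xi)$ for monotone $\xi$.
Consequently,
\begin{equation}\label{eq_one_var}
\Psi(\xi)=\Phi_d\big(d(\xi_1\cdots\xi_d)^{1/d}\big)
\end{equation}
whenever all $\xi_i$ are positive.
If some $\xi_i$ vanishes, then $\Psi(\xi)\le\Psi(\xi+\delta\one)$ by Lemma~\ref{lem_Psi}\ref{Psi_mono}, and the right-hand side tends to $\Phi_d(0)=0$ as $\delta\searrow0$.
So \eqref{eq_one_var} holds on all of $[0,\infty)^d$.
This proves \eqref{eq_orthant} for every density.

\medskip
\noindent\textbf{Step 3: saturation at $c_d$.}
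Let $v(x)$ be the $d$-th root of the volume of $[0,1]^d\cap(x-K_1)$.
Then $v$ is a continuous element of $\cU_1$.
On $(0,1)^d$ we have $v=(x_1\cdots x_d)^{1/d}$, and so $d(\partial_1v\cdots\partial_dv)^{1/d}=1$.
Therefore
\begin{equation}\label{eq_V_Phi}
V(s)\ge J(sv)=\Phi_d(s)\qquad\text{for every $s>0$.}
\end{equation}
Let $u^n$ be the profile \eqref{eq_profile} of the entire sample.
For fixed $x$, apply the Bollob\'as--Winkler theorem to the sample points in $x-K_1$.
This gives $u^n(x)\to c_dv(x)$ in probability.
Along a subsequence, the convergence holds almost surely at all rational $x$, and hence everywhere, by monotonicity and the continuity of $v$.
As in \eqref{eq_profile_label}, we have $N_n(u^n,b)=1$ for all $b>0$.
So Proposition~\ref{prop_upper} yields $\Phi_d(c_d)=J(c_dv)=1$.
By \eqref{eq_V_Phi}, $V(s)=\Phi_d(s)=1$ for every $s\ge c_d$.

\medskip
\noindent\textbf{Step 4: no saturation below $c_d$.}
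Let $0<s<s'<c_d$.
In view of \eqref{eq_V_Phi}, it remains to show $V(s)<1$.
By the Bollob\'as--Winkler theorem and Fatou's lemma, there is $R$ such that the longest chain in $\Pi\cap[0,R)^d$ has expected size at least $s'R$.
Choose $\eta\in(0,1)$ with $(1-\eta)s'>s$, and set
\[
L\coloneqq n^{1/d},\qquad q\coloneqq\lfloor L/R\rfloor,\qquad p\coloneqq\lfloor\eta q\rfloor.
\]
Consider the disjoint cubes
\[
R(a+i\one)+[0,R)^d\subseteq[0,L)^d,\qquad a\in\{0\}\times\{0,\ldots,p-1\}^{d-1},\quad 0\le i<q-p.
\]
For fixed $a$, longest chains of $\Pi$ in these cubes concatenate into a single chain.
We obtain $p^{d-1}$ disjoint chains, each of expected size at least $(q-p)s'R$.
A union of at most $sL$ antichains contains at most $sL$ points from each chain.
So the least number of points of $\Pi\cap[0,L)^d$ that such a union can miss has expectation at least
\[
p^{d-1}\big((q-p)s'R-sL\big)=(\kappa+o(1))n,
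\qquad\text{where }\kappa\coloneqq(\eta/R)^{d-1}\big((1-\eta)s'-s\big)>0.
\]
This least number changes by at most $1$ when a point is added or removed.
So its expectation changes by at most $\sqrt n$ when the Poisson process is replaced by $n$ uniform points.
Theorem~\ref{thm_var} and bounded convergence now give $V(s)\le1-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cochromatic}]
Almost surely, no two sample points share a coordinate.
Then the antichains of $\prec_1$ are the decreasing sets, and those of $\prec_2$ are the increasing sets.
By the Erd\H{o}s--Szekeres theorem \cite{erdos_szekeres35}, any $p$ sample points include a monotone set of size at least $\sqrt p$.
Since $1+2\sqrt{p-\sqrt p}\le2\sqrt p$ for $p\ge1$, induction gives
\begin{equation}\label{eq_leftover}
z(S)\le2\sqrt{\#S}\qquad\text{for every $S\subseteq\cS_n$.}
\end{equation}
In particular $V(2,2)=1$, so $\zeta_f<\infty$.
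Also $\zeta_f>0$, by \eqref{eq_V0}.

Suppose $V(s)=1$.
By Theorem~\ref{thm_var}, almost surely an optimal $s$-family misses only $o(n)$ points.
By \eqref{eq_leftover}, these can be partitioned into $o(\sqrt n)$ monotone sets.
Hence $\limsup_nz(\cS_n)/\sqrt n\le s_1+s_2$.
Taking a minimizing sequence of $s$ shows that this limit superior is almost surely at most $\zeta_f$.

Conversely, work on the event that \eqref{eq_var} holds for all rational $s$.
Suppose an optimal partition of $\cS_n$ has $k_n$ decreasing parts and $k_n'$ increasing parts.
Pass to a subsequence that attains $\liminf_nz(\cS_n)/\sqrt n$ and along which $(k_n,k_n')/\sqrt n$ converges, say to $(t_1,t_2)$.
For all rational $s_1>t_1$ and $s_2>t_2$, we eventually have $\sA_n(s)=n$ along this subsequence, and so $V(s)=1$.
Therefore $t_1+t_2\ge\zeta_f$.
This proves the convergence.

It remains to bound $\zeta$ when $f$ is uniform on $[0,1]^2$.
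Let $V_1$ denote the function $V$ for the single cone $K_1$.
By symmetry, it is also the function for the single cone $K_2$.
By Theorems~\ref{thm_shape} and~\ref{thm_LSVK}, the graph of $V_1'$ over $(0,2)$ is the curve \eqref{eq_LSVK}.

For the upper bound, consider the order $\prec_1$ and an integer $\ell\ge1$.
Take a chain partition $\mathcal C$ that attains the minimum in \eqref{eq_GK}, and a union $T$ of $\ell$ antichains with $\#T=\mathsf A_\ell$.
Every $C\in\mathcal C$ has $\#(T\cap C)\le\min\{\#C,\ell\}$, and \eqref{eq_GK} forces equality.
Thus $T$ contains each chain of $\mathcal C$ of size at most $\ell$.
If $k$ chains of $\mathcal C$ are longer, then \eqref{eq_GK} gives $\mathsf A_{\ell-1}\le\mathsf A_\ell-k$, that is, $k\le\lambda_\ell$.
Hence $z(\cS_n)\le\ell+\lambda_\ell$.
The point of \eqref{eq_LSVK} with $\theta=\pi/2$ is $(2/\pi,2/\pi)$, so the choice $\ell=\lceil(2/\pi)\sqrt n\rceil$ gives $\zeta\le4/\pi$.

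For the lower bound, Theorem~\ref{thm_var} and the concavity of $V_1$ give
\[
V(s_1,s_2)\le V_1(s_1)+V_1(s_2)\le2V_1\Big(\frac{s_1+s_2}2\Big).
\]
Integrating $t\dd s$ along \eqref{eq_LSVK}, we find
\[
V_1(s)=\frac{s^2}2+\frac{\sin2\theta-2\theta\cos2\theta}{2\pi}.
\]
At $\theta=1.28$, we have $s=0.3762\ldots$ and $V_1(s)=0.4986\ldots<1/2$.
So $V(s_1,s_2)=1$ requires $s_1+s_2>0.752$, and therefore $\zeta>3/4$.
\end{proof}

\end{document}
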